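# Laplacian algebras and manifold submetries: a short proof by heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendes and Radeschi proved that manifold submetries of a round sphere correspond bijectively to maximal Laplacian algebras. We give a short, self-contained proof. Both directions pass through one property of a partition: the heat flow preserves the functions that are constant on its leaves. The proof never distinguishes regular from singular leaves and uses only textbook facts.

## 1. Introduction

### The theorem

Let $V$ be a Euclidean space of dimension $n\ge1$, with unit sphere $\mathbb S$ and Laplacian $\Delta_V$, and put $r^2=|x|^2$. A subalgebra $A\subset\mathbb R[V]$ is *Laplacian* if $r^2\in A$ and $\Delta_VA\subset A$.

A *submetry* is a map between metric spaces that sends closed balls onto closed balls of the same radius. A *manifold submetry* $\sigma:\mathbb S\to X$ is a submetry whose fibres are embedded $C^\infty$ submanifolds. As in [MR20], a fibre may be disconnected, but all its components have the same dimension. Different fibres may have different dimensions. Submetries with the same fibres are identified.

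We call the members of a partition *leaves*, and write $x\sim y$ if $x$ and $y$ lie in the same leaf. A function is *basic* if it is constant on each leaf. For a partition $\mathcal F$ of $\mathbb S$, let $\mathcal B(\mathcal F)$ be the algebra spanned by the homogeneous polynomials that are basic on $\mathbb S$. For an algebra $A$, let $\mathcal L(A)$ be the partition of $\mathbb S$ into the common level sets of $A$. A Laplacian algebra is *maximal* if $A=\mathcal B(\mathcal L(A))$.

**Theorem 1** (Mendes–Radeschi).

(a) *If $A$ is a Laplacian algebra, then $\mathcal L(A)$ is the fibre partition of a manifold submetry, and $\mathcal B(\mathcal L(A))=A$.*

(b) *If $\mathcal F$ is the fibre partition of a manifold submetry of $\mathbb S$, then $\mathcal B(\mathcal F)$ is a maximal Laplacian algebra, and $\mathcal L(\mathcal B(\mathcal F))=\mathcal F$.*

*Thus $\mathcal B$ and $\mathcal L$ are inverse bijections between manifold submetries of $\mathbb S$ and maximal Laplacian algebras. They form a contravariant equivalence of categories, where the morphisms are factorizations of submetries and inclusions of algebras.*

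This is Theorem A of [MR20] in its categorical form. It also includes the maximality of every Laplacian algebra, conjectured in [MR20] and proved in [MR23].

### Previous proofs

For (a), [MR20] builds a Riemannian submersion on an open dense set and extends it by metric completion. The added fibres are shown to be smooth using Wilking's transverse Jacobi equation [Wi], an index theorem for Jacobi fields, and the theory of sets of positive reach. Riccati asymptotics control their dimensions. A Reynolds operator and fields of fractions then identify them with level sets of $A$.

For (b), [MR20] develops quotient geodesics in Alexandrov spaces. Following [AR], it uses the transverse Jacobi equation to show that the mean curvature of regular fibres is basic. It then applies the method of Lytchak and Radeschi [LR], which averages over fibres and proves regularity of the average across the singular strata.

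The most recent proof I know is by Lin, Mendes and Radeschi [LMR], and covers all compact normal homogeneous spaces. It has the same structure, but takes smoothness of the added fibres from the regularity theory of Lytchak and Wilking [LW].

### What is new

The contribution of this paper is the proof. Three arguments replace the machinery above.

1. **The level sets of $A$ are treated directly.** An integral formula gives equidistance. The heat flow then spreads smoothness of the squared distance function from one point of a level set to all its points (Proposition 3).
2. **Mean curvatures are compared by analytic continuation.** One sum of cotangents is shown to have no poles (Lemma 8). This applies to every leaf and replaces the transverse Jacobi equation.
3. **A maximum principle replaces averaging.** The comparison of normal Hessians that it needs follows from the same theorem on the normal spheres, by induction on dimension (Section 4).

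The proof uses no Alexandrov geometry, stratification, positive reach, index theory, Reynolds operator or finite generation of $A$. It quotes no result about submetries, foliations or Laplacian algebras.

Several ingredients are known, and are proved again here. The Stone–Weierstrass argument in Lemma 2 is from [MR23]. Lemma 5 is Molino's homothetic transformation lemma [Mo]. Versions of Lemmas 6 and 7, and the idea of obtaining the antipodal symmetry by induction over normal spheres, appear in [MR20] and [KL]. Reading principal curvatures from focal distances goes back to Münzner [Mü]; see also [AR].

Recovering distance from a kernel is modelled on Varadhan's formula [Va], and detecting submanifolds by their squared distance is due to Poly and Raby [PoR]. For the role of basic mean curvature in heat flow on regular foliations, see [PaR]. For two-point maximum principles, see [An].

## 2. Conventions and standard facts

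For the induction, we let $M$ be either one unit $m$-sphere or the disjoint union of two, with $m\ge0$. Each sphere carries its angular distance $d$, and different spheres are at infinite distance. We write $d_L=d(\cdot,L)$.

A partition of $M$ is *admissible* if every leaf is a compact smooth submanifold of a single dimension, every leaf meets every sphere of $M$, and the following lifting property holds:

$$
\text{if }x\sim y\text{ and }x'\in M,\text{ there is }y'\sim x'\text{ with }d(y,y')\le d(x,x').\tag{L}
$$

For a partition into compact sets, (L) is equivalent to $d_L$ being basic for every leaf $L$. It implies that the leaves through $x$ and $x'$ are at Hausdorff distance at most $d(x,x')$. In particular, $\{(x,y):x\sim y\}$ is compact.

The fibres of a submetry of $\mathbb S$ satisfy (L). Conversely, under (L) the distance between leaves is a metric for which the quotient map is a submetry. So the admissible partitions of $\mathbb S$ are exactly the fibre partitions of manifold submetries.

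**Heat flow.** Let $m\ge1$, and let $\Delta=\operatorname{div}\nabla$ on $M$. Let $P_k$ be the $L^2$-projection, on each sphere, onto the spherical harmonics of degree $k$. Its kernel is a polynomial of degree exactly $k$ in $\langle x,y\rangle$; see [SW, Ch. IV]. For continuous $f$,

$$e^{t\Delta}f=\sum_k e^{-k(k+m-1)t}P_kf$$

is smooth for $t>0$ and solves the heat equation. As $t\to0$ it converges uniformly to $f$. On any open set where $f$ is smooth, all derivatives converge locally uniformly. The exponents are distinct, so for any $x,y\in M$,

$$
e^{t\Delta}f(x)=e^{t\Delta}f(y)\ \ \forall t>0\iff P_kf(x)=P_kf(y)\ \ \forall k\ \Longrightarrow\ f(x)=f(y).\tag{1}
$$

Call a partition *heat-invariant* if $e^{t\Delta}f$ is basic for every continuous basic $f$ and every $t>0$. By (1), this is equivalent to every $P_kf$ being basic. Differentiating at $t=0$ shows that $\Delta$ then preserves smooth basic functions.

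Besides basic Riemannian geometry, we use the Stone–Weierstrass theorem, Sard's theorem, Hilbert's basis theorem, and three classical facts.

* **(F1)** A nonempty real algebraic set is a smooth submanifold near at least one of its points [Mi, Theorem 2.3].
* **(F2)** If all the distributions $\Delta^ku$, $k\ge0$, are continuous on an open set, then $u$ is smooth there. This is interior elliptic regularity.
* **(F3)** If $R$ is a smooth map of a connected manifold to itself and $R\circ R=R$, then the image of $R$ is a submanifold [BJ, §5].

## 3. From algebras to submetries

In this section $A$ is a Laplacian algebra and $n\ge2$. Since $\Delta_Vr^2=2n$, the algebra $A$ contains the constants.

**Lemma 2.** *The partition $\mathcal L(A)$ is heat-invariant, and $A=\mathcal B(\mathcal L(A))$.*

*Proof.* The operator $f\mapsto\Delta_V(r^2f)-r^2\Delta_Vf$ preserves $A$ and acts as the scalar $2n+4k$ in degree $k$. Hence $A=\bigoplus_k A_k$ is graded.

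Let $\mathcal H_k$ be the space of harmonic homogeneous polynomials of degree $k$, and recall that $\mathbb R[V]_k=\mathcal H_k\oplus r^2\mathbb R[V]_{k-2}$. The map $g\mapsto\Delta_V(r^2g)$ is therefore injective, so it is bijective on $A_{k-2}$. Given $f\in A_k$, we can thus find $g\in A_{k-2}$ with $f-r^2g$ harmonic. By induction,

$$A=\bigoplus_{j,k}r^{2j}(A\cap\mathcal H_k).$$

So $P_k$ maps $A|_{\mathbb S}$ into the finite-dimensional space $(A\cap\mathcal H_k)|_{\mathbb S}$. By Stone–Weierstrass on $\mathbb S/{\sim}$, every continuous basic function $f$ is a uniform limit of elements of $A|_{\mathbb S}$. Hence $P_kf\in(A\cap\mathcal H_k)|_{\mathbb S}$, which proves heat invariance.

In particular, the harmonic components of a basic homogeneous polynomial lie in $A$, and so does the polynomial. This gives $\mathcal B(\mathcal L(A))\subset A$. The reverse inclusion holds because $A$ is graded. ∎

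**Proposition 3.** *The partition $\mathcal L(A)$ is admissible.*

*Proof.* Let $L$ be a leaf. By Hilbert's basis theorem, $L$ is the zero set in $\mathbb S$ of finitely many elements of $A$. Let $g\in A$ be the sum of their squares.

*Equidistance.* For $\varepsilon>0$, the function $f=\max(\varepsilon-g,0)$ on $\mathbb S$ is continuous and basic. The function

$$x\longmapsto\int_{\mathbb S}(1+\langle x,y\rangle)^jf(y)\,dy$$

is a linear combination of $P_0f,\dots,P_jf$, so it is basic by Lemma 2. As $j\to\infty$, its $j$-th root tends to $1+\cos d(x,\operatorname{supp}f)$. Thus $d(\cdot,\operatorname{supp}f)$ is basic. Since $L\subset\operatorname{supp}f\subset\{g\le\varepsilon\}$, letting $\varepsilon\to0$ shows that $d_L$ is basic. This holds for every leaf, so (L) holds.

*Smoothness.* Put $u=d_L^2/2$. By (F1), $L$ is a submanifold near some point $p\in L$. So $u$ is smooth on a ball $B(p,2\rho)$, with $0<\rho<1$. For each $k$, the functions $\Delta^ke^{t\Delta}u$ are basic, and they converge uniformly on $B(p,\rho)$ as $t\to0$.

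By (L), every point of $U=\{d_L<\rho\}$ is equivalent to a point of $B(p,\rho)$. The convergence is therefore uniform on all of $U$. So each distribution $\Delta^ku$ is a continuous basic function on $U$. By (F2), $u$ is smooth on $U$.

Let $x\in U$, and let $y\in L$ be a nearest point to $x$. The function $d(\cdot,y)^2/2-u$ is nonnegative and vanishes at $x$, so its gradient vanishes there. This gives $y=\exp_x(-\nabla u(x))$. The nearest-point map is thus a smooth retraction of $U$ onto $L$, and it preserves each component of $U$. By (F3), $L$ is a submanifold near each of its points.

Finally, the Hessian of $u$ at $q\in L$ is the projection onto the normal space of $L$. So the codimension of $L$ at $q$ equals $\Delta u(q)$. This is independent of $q$, because $\Delta u$ is basic. ∎

## 4. From submetries to heat invariance

**Theorem 4.** *Every admissible partition of $M$ has the following properties.*

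(i) *If $m\ge1$, it is heat-invariant.*

(ii) *If $x\sim y$, then $-x\sim-y$.*

(iii) *Let $a$ and $b$ be continuous functions on spheres $S_1$ and $S_2$ of $M$, possibly the same sphere. If $a(x)\le b(y)$ whenever $x\sim y$, then the mean of $a$ is at most the mean of $b$.*

The proof is by induction on $m$ and occupies this section.

### 4.1. The induction

Let $m=0$ and $x\sim y$. By (L), $-x$ is equivalent to $-y$ or to $y$, and $-y$ is equivalent to $-x$ or to $x$. In every case $-x\sim-y$. For (iii), choose equivalent points $x\in S_1$ and $y\in S_2$, and add the inequalities for $(x,y)$ and $(-x,-y)$.

For $m\ge1$, property (i) implies the other two. For (ii), let $x\sim y$ and let $f$ be the distance to the leaf through $-x$. Each $P_kf$ is basic and has parity $(-1)^k$, so $P_kf(-x)=P_kf(-y)$. By (1), $f(-y)=f(-x)=0$.

For (iii), put $f(z)=\max\{a(x):x\in S_1,\ x\sim z\}$. This function is basic, and it is continuous by (L). We have $a\le f$ on $S_1$ and $f\le b$ on $S_2$. Since $P_0f$ is basic, $f$ has the same mean on both spheres, and (iii) follows.

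So fix an admissible partition with $m\ge1$, and assume (ii) and (iii) in all smaller dimensions. It remains to prove (i). A leaf of dimension $m$ is all of $M$, and then (i) is trivial. We therefore assume that all leaves have positive codimension.

### 4.2. Normal spheres

For a unit tangent vector $\xi$ at $p$, write

$$e_t(\xi)=\gamma_\xi(t)=p\cos t+\xi\sin t.$$

For a leaf $L$, let $\operatorname{pr}:\Sigma L\to L$ be its unit normal bundle, with fibres $\Sigma_p$. Choose a tubular radius $\varepsilon_L>0$. Then $d_L$ is smooth on $\{0<d_L<\varepsilon_L\}$. For $0<t<\varepsilon_L$, the map $e_t:\Sigma L\to\{d_L=t\}$ is a diffeomorphism, and $\gamma_\xi|_{[0,t]}$ is the unique shortest path from $L$ to $\gamma_\xi(t)$.

**Lemma 5.** *For $\xi,\eta\in\Sigma L$, the relation $\gamma_\xi(t)\sim\gamma_\eta(t)$ does not depend on $t\in(0,\varepsilon_L)$.*

*Proof.* Suppose it holds at time $s$. By (L), there is $z\sim\gamma_\xi(t)$ with $d(z,\gamma_\eta(s))\le|t-s|$. The points $z$ and $\gamma_\eta(s)$ are at distances $t$ and $s$ from $L$. So the nearer one lies on the unique shortest path from $L$ to the farther one. Hence $z=\gamma_\eta(t)$. ∎

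In this case we write $\xi\sim\eta$, and we call the equivalence classes in $\Sigma L$ simply *classes*. Thus $F\subset\Sigma L$ is a class exactly when $e_t(F)$ is a leaf for one, and hence every, $t\in(0,\varepsilon_L)$. Each class is a compact submanifold of a single dimension.

**Lemma 6.** *For $p,q\in L$, the classes induce an admissible partition of $\Sigma_p\cup\Sigma_q$.*

*Proof.* *Every class meets every normal sphere.* Let $\xi\in\Sigma L$, $q\in L$ and $0<t<\varepsilon_L$. By (L), there is $z\sim\gamma_\xi(t)$ with $d(q,z)\le t=d_L(z)$. Then $z=\gamma_\eta(t)$ for some $\eta\in\Sigma_q$.

*Lifting.* Let $\xi,\xi'\in\Sigma_p$ and $\eta\in\Sigma_q$, with $\xi\sim\eta$. For small $t>0$, (L) gives $\theta_t\sim\xi'$ with

$$|\gamma_{\theta_t}(t)-\gamma_\eta(t)|\le|\gamma_{\xi'}(t)-\gamma_\xi(t)|.$$

Put $q_t=\operatorname{pr}\theta_t$ and divide by $\sin t$:

$$|(q_t-q)\cot t+\theta_t-\eta|\le|\xi'-\xi|.$$

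In particular, $(q_t-q)\cot t$ is bounded. Along a sequence $t\to0$, it converges to some $v\in T_qL$, and $\theta_t$ converges to some $\eta'\in\Sigma_q$ with $\eta'\sim\xi'$. Since $v\perp\eta'-\eta$, we get $|\eta'-\eta|\le|\xi'-\xi|$. This is (L) for the normal spheres.

*Smoothness.* It suffices to show that $\operatorname{pr}:F\to L$ is a submersion for each class $F$. Its fibres are then smooth and all have dimension $\dim F-\dim L$.

Fix $t\in(0,\varepsilon_L)$. For $\zeta\in\Sigma L$, let $D(\zeta)$ be the distance from $\zeta$ to $F$ within the normal sphere containing $\zeta$, and let $E(\zeta)=d(e_t(\zeta),e_t(F))$. Both functions are constant on classes: $D$ by the lifting property just proved, and $E$ because $e_t(F)$ is a leaf.

By Sard's theorem, $\operatorname{pr}|_F$ has a regular value $p_0$, so $F$ is transverse to $\Sigma_{p_0}$ in $\Sigma L$. It follows that $D\le CE$ on $\Sigma_{p_0}$ for some constant $C$. Indeed, near an intersection point, write $F=g^{-1}(0)$, where $g$ and $g|_{\Sigma_{p_0}}$ are submersions. On $\Sigma_{p_0}$, both $D$ and $E$ are then locally comparable to $|g|$. Away from the intersection, use compactness. Every class meets $\Sigma_{p_0}$, so $D\le CE$ holds on all of $\Sigma L$.

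Now let $\xi\in F$ and $v\in T_{\operatorname{pr}\xi}L$. Choose a smooth curve $\zeta_s$ in $\Sigma L$ with $\zeta_0=\xi$ whose projection has initial velocity $v$. Then $D(\zeta_s)\le CE(\zeta_s)=O(s)$. So there are $\xi_s\in F$ with $\operatorname{pr}\xi_s=\operatorname{pr}\zeta_s$ and $\xi_s-\xi=O(s)$ in a chart. Any limit point of $(\xi_s-\xi)/s$ as $s\to0$ lies in $T_\xi F$ and projects to $v$. ∎

The normal spheres have dimension less than $m$, so the induction hypothesis applies to them. Property (ii) gives, for every leaf,

$$\xi\sim\eta\ \Longrightarrow\ -\xi\sim-\eta.\tag{2}$$

The mean of a quadratic form on the unit sphere of $\mathbb R^c$ is its trace divided by $c$. So for quadratic forms $Q_p,Q_q$ on the normal spaces at $p\sim q$, property (iii) gives

$$Q_p(\xi)\le Q_q(\eta)\text{ whenever }\xi\sim\eta\quad\Longrightarrow\quad\operatorname{tr}Q_p\le\operatorname{tr}Q_q.\tag{3}$$

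### 4.3. Equivalent geodesics stay equivalent

**Lemma 7.** *Let $F\subset\Sigma L$ be a class. For every $t\in\mathbb R$, the set $L_t=e_t(F)$ is a leaf, and $F_t=\{\gamma_\xi'(t):\xi\in F\}$ is a class in $\Sigma L_t$.*

*Proof.* Note that $e_s(\pm F_t)=L_{t\pm s}$. The assertion holds at $t=0$, and by periodicity it suffices to treat $t>0$.

Suppose it holds at $t$, and let $s>0$ be small. Then $L_{t+s}$ is a leaf. The vectors in $F_{t+s}$ are gradients of the basic function $d_{L_t}$, so they are normal to $L_{t+s}$. They form a class, because $L_{t+s+s'}$ is a leaf for small $s'>0$. So if the assertion ever fails, it fails at a first time $\tau>0$.

As $t\uparrow\tau$, the leaves $L_t$ converge to the compact set $L_\tau$ in Hausdorff distance. By (L), they also converge to the leaf through $\gamma_\xi(\tau)$, for any $\xi\in F$. Hence $L_\tau$ is a leaf.

By Sard's theorem, the smooth surjection $e_\tau:F\to L_\tau$ has surjective differential at some $\zeta\in F$. By the Gauss lemma, $\gamma'_\zeta(\tau)$ is orthogonal to the image of this differential, so it is normal to $L_\tau$. Thus, for $t$ slightly less than $\tau$, we have $d_{L_\tau}=\tau-t$ at $\gamma_\zeta(t)$, and therefore on all of $L_t$.

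Every segment $\gamma_\xi|_{[t,\tau]}$ with $\xi\in F$ is then a shortest path to $L_\tau$, so $F_\tau\subset\Sigma L_\tau$. Since $e_s(-F_\tau)=L_{\tau-s}$ is a leaf for small $s>0$, the set $-F_\tau$ is a class. By (2), so is $F_\tau$. This contradicts the choice of $\tau$. ∎

### 4.4. Mean curvature

Let $H$ denote the mean curvature vector of a leaf $L$, that is, the trace of its second fundamental form. For $u$ smooth near $L$ and $p\in L$, splitting the trace of the Hessian into tangential and normal parts gives

$$\Delta u(p)=\Delta_L(u|_L)(p)+\operatorname{tr}Q^u_p.\tag{4}$$

Here $Q^u_p$ is the quadratic form on the normal space whose values on unit vectors are

$$Q^u_p(\xi)=(u\circ\gamma_\xi)''(0)-\langle H,\xi\rangle\,(u\circ\gamma_\xi)'(0).$$

A first consequence is the following, for $p,q\in L$:

$$g\text{ basic and smooth near }L,\quad\nabla g(p)=0,\quad\nabla g(q)=0\quad\Longrightarrow\quad\Delta g(p)=\Delta g(q).\tag{5}$$

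Indeed, $g|_L$ is constant, and $Q^g_p(\xi)=Q^g_q(\eta)$ whenever $\xi\sim\eta$. So (5) follows from (3) and (4).

We also need the Laplacian of $d_L$. Suppose $L$ has codimension $c$, and write its principal curvatures in the direction $\xi$ as $\cot a_j$, with $0<a_j<\pi$. In normal polar coordinates around $L$, the volume density at $(t,\xi)$ is $\sin^{c-1}t\,\prod_j(\cos t-\cot a_j\sin t)$. Taking its logarithmic derivative gives

$$\operatorname{sgn}(t)\,\Delta d_L(\gamma_\xi(t))=(c-1)\cot t+\sum_j\cot(t-a_j),\qquad0<|t|<\varepsilon_L.\tag{6}$$

The case $t<0$ follows from the case $t>0$ applied to $-\xi$.

**Lemma 8.** *If $\xi\sim\eta$, then $\langle H,\xi\rangle=\langle H,\eta\rangle$.*

*Proof.* For each $s\in\mathbb R$, Lemma 7 shows that $\gamma_\xi'(s)$ and $\gamma_\eta'(s)$ are normal to the same leaf $L_s$. Let $\cot a_j(s)$ and $\cot b_j(s)$ be its principal curvatures in these two directions, with $a_j(s),b_j(s)\in(0,\pi)$. Define a meromorphic function of $t\in\mathbb C$ by

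$$\delta_s(t)=\sum_j\cot\big(t-s-a_j(s)\big)-\sum_j\cot\big(t-s-b_j(s)\big).$$

It has no pole at $t=s$. We claim that it does not depend on $s$.

Let $I_s=(s-\varepsilon_{L_s},s+\varepsilon_{L_s})$. For $t\in I_s\setminus\{s\}$, the function $f_{s,t}=\operatorname{sgn}(t-s)\,d_{L_s}$ is basic and smooth near $L_t$. Its gradients at $\gamma_\xi(t)$ and $\gamma_\eta(t)$ are $\gamma_\xi'(t)$ and $\gamma_\eta'(t)$. Apply (6) along both geodesics. The terms $(c-1)\cot(t-s)$ cancel, because $L_s$ has a single dimension, and we obtain

$$\delta_s(t)=\Delta f_{s,t}(\gamma_\xi(t))-\Delta f_{s,t}(\gamma_\eta(t)).$$

If $t\in(I_s\cap I_{s'})\setminus\{s,s'\}$, then (5) applies to $f_{s,t}-f_{s',t}$ and gives $\delta_s(t)=\delta_{s'}(t)$. By the identity theorem, $\delta_s=\delta_{s'}$ whenever $I_s$ meets $I_{s'}$. Since $\mathbb R$ is connected, the claim follows.

Consequently $\delta_0$ has no real pole. Its residue at $a\in(0,\pi)$ is

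$$\#\{j:a_j(0)=a\}-\#\{j:b_j(0)=a\}.$$

So the principal curvatures in the directions $\xi$ and $\eta$ agree, with multiplicities. Their sums are $\langle H,\xi\rangle$ and $\langle H,\eta\rangle$. ∎

### 4.5. The maximum principle

We now prove (i). Let $f$ be continuous and basic, and put $u_t=e^{t\Delta}f$. Fix $T,\kappa>0$, and consider

$$w(t,p,q)=u_t(p)-u_t(q)-\kappa t$$

on the compact set $[0,T]\times\{(p,q):p\sim q\}$. It vanishes at $t=0$.

Suppose $w$ has a positive maximum at $(t,p,q)$. Then $t>0$. Write $u=u_t$, and let $L$ be the leaf containing $p$ and $q$. Since $\partial_tw\ge0$ at the maximum,

$$\Delta u(p)-\Delta u(q)\ge\kappa.\tag{7}$$

The restriction $u|_L$ has a maximum at $p$ and a minimum at $q$. Hence

$$\Delta_L(u|_L)(p)\le0\le\Delta_L(u|_L)(q).$$

Let $\xi\in\Sigma_p$ and $\eta\in\Sigma_q$ be equivalent. By Lemma 7, $\gamma_\xi(s)\sim\gamma_\eta(s)$ for all $s$, so $u\circ\gamma_\xi-u\circ\gamma_\eta$ has a maximum at $s=0$. Its first derivative vanishes there, and its second derivative is nonpositive. Together with Lemma 8, this gives $Q_p^u(\xi)\le Q_q^u(\eta)$.

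By (3), $\operatorname{tr}Q^u_p\le\operatorname{tr}Q^u_q$. Now (4) gives $\Delta u(p)\le\Delta u(q)$, contradicting (7).

Thus $w\le0$. Letting $\kappa\to0$ and exchanging $p$ and $q$ shows that $u_t$ is basic. This proves (i) and completes the proof of Theorem 4. ∎

## 5. Proof of Theorem 1

If $n=1$, the sphere has two partitions, both admissible. They correspond to $\mathbb R[x]$ and $\mathbb R[x^2]$, which are the only Laplacian algebras. Assume now that $n\ge2$.

Part (a) is Lemma 2 together with Proposition 3.

For (b), the partition $\mathcal F$ is heat-invariant by Theorem 4. Clearly $r^2\in\mathcal B(\mathcal F)$. If $f$ is a basic homogeneous polynomial of degree $k$, then

$$(\Delta_Vf)|_{\mathbb S}=\Delta(f|_{\mathbb S})+k(k+n-2)f|_{\mathbb S}$$

is basic. Hence $\mathcal B(\mathcal F)$ is Laplacian, and it is maximal by (a).

Let $L$ be a leaf, $p\in L$ and $q\notin L$. By (1), some $P_kd_L$ takes different values at $p$ and $q$. This function is basic and is the restriction of a homogeneous polynomial. So $\mathcal B(\mathcal F)$ separates the leaves, which means that $\mathcal L(\mathcal B(\mathcal F))=\mathcal F$.

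Finally, a morphism $\sigma_1\to\sigma_2$ is a map $h$ with $h\circ\sigma_1=\sigma_2$. It exists, and is then unique, exactly when the fibre partition $\mathcal F_1$ refines $\mathcal F_2$. By (b), this is equivalent to $\mathcal B(\mathcal F_2)\subset\mathcal B(\mathcal F_1)$. So the bijections form a contravariant equivalence of categories. ∎
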